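\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cF}{\mathcal F}
\newcommand{\BC}{\mathfrak{BC}}
\newcommand{\fT}{\mathfrak T}
\newcommand{\ph}{\varphi}
\DeclarePairedDelimiter{\abs}\lvert\rvert

\title[A short proof of the broken chain formula]{A short proof of the broken chain formula for the Burnside ring of a fusion system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gelvin, Reeh and Yal\c{c}{\i}n expressed the orbit multiplicities of the irreducible stable sets $\alpha_P$ of a saturated fusion system as alternating sums over broken chains. We prove their formula by one induction, without tables of marks or M\"obius functions: the alternating sum obeys the same recursion as the number of points with a given stabilizer. The same point of view gives a version of the formula in which every term is positive.
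\end{abstract}

\maketitle

\section{Introduction}

A finite set $X$ with an action of a finite group $S$ can be described in two ways. One can give the number $c_Q(X)$ of orbits isomorphic to $S/Q$ for each subgroup $Q$, and these are the coordinates of $X$ in the Burnside ring $A(S)$. One can also give the numbers of fixed points $\abs{X^Q}$. The table of marks converts the first description into the second.

Suppose now that $S$ is a $p$-group carrying a saturated fusion system $\cF$. The $S$-sets on which $\cF$-conjugate subgroups have equally many fixed points are called $\cF$-stable, and they span the Burnside ring $A(\cF)$. S.~P.~Reeh \cite{Reeh} found a basis $\{\alpha_P\}$ of this ring, consisting of the irreducible $\cF$-stable sets and indexed by the $\cF$-conjugacy classes of subgroups. The set $\alpha_P$ is specified by its orbit multiplicities at the fully normalized subgroups (see Definition \ref{defAlpha}). M.~Gelvin, S.~P.~Reeh and E.~Yal\c{c}{\i}n determined all the other multiplicities. The purpose of this note is to give a short proof of their result, in which $W_SQ$ stands for $N_SQ/Q$.

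\begin{theorem}[{\cite[Theorems 1.2 and 5.2]{GRY}}]\label{thmMain}
For every saturated fusion system $\cF$ on a finite $p$-group $S$ and all subgroups $Q,P\leq S$, we have
\[
c_Q(\alpha_P)=\frac{\abs{W_SP^*}}{\abs{W_SQ}}\sum_{\sigma\in\BC_\cF(Q,P)}(-1)^{\ell(\sigma)}.
\]
Here $P^*$ is a fully normalized $\cF$-conjugate of $P$, the sum runs over the broken chains from $Q$ to $P$, and $\ell(\sigma)$ is the length of $\sigma$ (see Definition \ref{defBroken}).
\end{theorem}

The only earlier proof that we know is the original one \cite[Sections 3--5]{GRY}. It inverts the table of marks of $S$, compresses the inverse to a matrix indexed by $\cF$-conjugacy classes, and inverts again to find the marks of $\alpha_P$. Both inverses are then expanded in terms of M\"obius functions and chains, and the expansions are multiplied. We count instead the points of $\alpha_P$ whose stabilizer is exactly $Q$. Stability is a recursion for these numbers, and erasing the first step of a broken chain gives the same recursion for the alternating sum.

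Both ingredients have precedents. Equating the numbers of fixed points of $Q$ and of a fully normalized conjugate, from large subgroups down to small ones, is how $\alpha_P$ is constructed in \cite[Lemma 4.6]{Reeh}, following Broto, Levi and Oliver \cite[Proposition 5.5]{BLO}. Erasing the first step is a standard way to prove P.~Hall's chain formula for the M\"obius function \cite{Hall}. What we add is the observation that the two recursions coincide.

Section \ref{secStable} fixes notation, and Theorem \ref{thmMain} is proved in Section \ref{secBroken}. The fixed point formula of \cite{GRY}, which was a step in the original proof, follows as Corollary \ref{corMarks}. The last two sections are supplements and play no part in the proof. In Section \ref{secPositive} we remove all cancellation from the formula, and in Section \ref{secBisets} we apply this to the minimal characteristic biset.

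\section{Stable sets and point stabilizers}\label{secStable}

In this section we set up the objects appearing in Theorem \ref{thmMain}. Our reference for fusion systems is \cite{AKO}.

Let $X$ be a finite $S$-set, and write $S_x$ for the stabilizer of $x\in X$. For $Q\leq S$ put
\[
n_X(Q):=\abs{\{x\in X\mid S_x=Q\}}.
\]
A point with stabilizer $Q$ lies in an orbit isomorphic to $S/Q$, and the points of $S/Q$ with stabilizer $Q$ are the cosets $sQ$ with $s\in N_SQ$. Also, $Q$ fixes $x$ exactly when $S_x\geq Q$. Thus
\begin{equation}\label{eqCount}
n_X(Q)=\abs{W_SQ}\cdot c_Q(X)
\qquad\text{and}\qquad
\abs{X^Q}=\sum_{R\geq Q}n_X(R).
\end{equation}
Sums over $R$ always run over individual subgroups of $S$, not over conjugacy classes, and $<$ denotes proper inclusion.

Let $\cF$ be a saturated fusion system on the $p$-group $S$. A subgroup is \emph{fully normalized} if its normalizer in $S$ has the largest order occurring in its $\cF$-conjugacy class. We fix one fully normalized subgroup in each class, and write $Q^*$ for the one in the class of $Q$.

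The $S$-set $X$ is \emph{$\cF$-stable} if for each $Q\leq S$ and $\ph\in\cF(Q,S)$ there is a bijection $f\colon X\to X$ with $f(gx)=\ph(g)f(x)$ for all $g\in Q$ and $x\in X$. Such an $f$ carries $X^Q$ onto $X^{\ph(Q)}$, so an $\cF$-stable set has $\abs{X^Q}=\abs{X^{Q^*}}$.

\begin{definition}\label{defAlpha}
For $P\leq S$, let $\alpha_P$ be the $\cF$-stable set such that, for fully normalized $Q$, the multiplicity $c_Q(\alpha_P)$ is $1$ if $Q\sim_\cF P$ and $0$ otherwise.
\end{definition}

Such a set exists and is unique up to isomorphism \cite[Proposition 4.8 and Theorem A]{Reeh}. This is needed only to make sense of the statement of Theorem \ref{thmMain}. The proof uses nothing about $\alpha_P$ beyond its definition.

\section{Broken chains and the proof of the formula}\label{secBroken}

A \emph{chain} is a sequence of subgroups $\tau=(A_0<\dots<A_m)$ with $m\geq0$, and we write $\abs\tau:=m$. The next notion is that of \cite[Definition 5.1]{GRY}.

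\begin{definition}\label{defBroken}
A \emph{broken chain from $Q$ to $P$} is a sequence of chains $\sigma=(\sigma_0,\dots,\sigma_k)$, with $k\geq0$, such that
\begin{itemize}
\item $\sigma_0$ begins at $Q$, and may have $\abs{\sigma_0}=0$;
\item for $i\geq1$ we have $\abs{\sigma_i}>0$, and if $\sigma_{i-1}$ ends at $A$ then $\sigma_i$ begins at $A^*$;
\item $\sigma_k$ ends at an $\cF$-conjugate of $P$.
\end{itemize}
Its \emph{length} is $\ell(\sigma):=k+\abs{\sigma_0}+\dots+\abs{\sigma_k}$. These broken chains form a set $\BC_\cF(Q,P)$, which is finite because every inclusion increases the order of the subgroup.
\end{definition}

\begin{proof}[Proof of Theorem \ref{thmMain}]
Fix $P$, and put
\[
w:=\abs{W_SP^*},\qquad n(Q):=n_{\alpha_P}(Q),\qquad
b(Q):=\sum_{\sigma\in\BC_\cF(Q,P)}(-1)^{\ell(\sigma)}.
\]
Let $\delta(Q)$ be $1$ if $Q\sim_\cF P$ and $0$ otherwise. By \eqref{eqCount}, we have to prove $n(Q)=w\,b(Q)$.

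Stability and \eqref{eqCount} give $\sum_{R\geq Q}n(R)=\sum_{R\geq Q^*}n(R)$, and the definition of $\alpha_P$ gives $n(Q^*)=w\,\delta(Q)$. Hence
\begin{equation}\label{eqPoints}
n(Q)=w\,\delta(Q)-\sum_{R>Q}n(R)+\sum_{R>Q^*}n(R).
\end{equation}

A broken chain from $Q$ to $P$ begins in exactly one of three ways.
\begin{enumerate}
\item[(a)] It consists of $\sigma_0=(Q)$ alone. This occurs just when $Q\sim_\cF P$, and the length is $0$.
\item[(b)] It has $\sigma_0=(Q<R<\cdots)$. Erase $Q$, lowering the length by $1$.
\item[(c)] It has $\sigma_0=(Q)$ and $\sigma_1=(Q^*<R<\cdots)$. Erase $\sigma_0$ and $Q^*$, lowering the length by $2$.
\end{enumerate}
In (b) and (c), where the displayed chain may stop at $R$, what remains is a broken chain from $R$ to $P$. For a given $R>Q$ in (b), or $R>Q^*$ in (c), each member of $\BC_\cF(R,P)$ arises exactly once, since the erased part can be put back in front of it. Hence
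\begin{equation}\label{eqChains}
b(Q)=\delta(Q)-\sum_{R>Q}b(R)+\sum_{R>Q^*}b(R).
\end{equation}

Every $R$ in \eqref{eqPoints} and \eqref{eqChains} has $\abs R>\abs Q$, and for $Q=S$ the sums are empty. So $n(Q)=w\,b(Q)$ by downward induction on $\abs Q$.
\end{proof}

The broken chains with $\abs{\sigma_0}=0$ correspond to the \emph{tethered} ones of \cite{GRY}, and they count fixed points.

\begin{cor}[{\cite[Theorem 4.9 and Corollary 5.4]{GRY}}]\label{corMarks}
For all $Q,P\leq S$,
\[
\abs{(\alpha_P)^Q}=\abs{W_SP^*}\sum_{\substack{\sigma\in\BC_\cF(Q,P)\\ \abs{\sigma_0}=0}}(-1)^{\ell(\sigma)}.
\]
\end{cor}

\begin{proof}
The sum runs over cases (a) and (c), so the right-hand side is
\[
w\,\delta(Q)+\sum_{R>Q^*}w\,b(R)=\sum_{R\geq Q^*}n(R)=\abs{(\alpha_P)^{Q^*}}=\abs{(\alpha_P)^Q}.\qedhere
\]
\end{proof}

\begin{example}\label{exD8}
Take $S=D_8$ and $\cF=\cF_S(A_6)$. The subgroups of order $4$ are $C_4$ and two four-groups $V$ and $V'$, and each is alone in its $\cF$-conjugacy class. Let $C<V$ be a noncentral subgroup of order $2$. Then $C^*$ is the center $Z$. The subgroups above $C$ are $V$ and $S$, and those above $Z$ are $V$, $C_4$, $V'$ and $S$. So \eqref{eqPoints} reads
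\[
n(C)=n(Z)+n(C_4)+n(V').
\]
Since $\abs{W_SZ}=4$ and $\abs{W_SC}=\abs{W_SC_4}=\abs{W_SV'}=2$, the orbit $S/C$ occurs twice in $\alpha_Z$, once in each of $\alpha_{C_4}$ and $\alpha_{V'}$, and in no other basis element. This agrees with the matrix computation in \cite[Example 3.2]{GRY}.
\end{example}

\section{A simplification without signs}\label{secPositive}

Two ways of discarding some of the terms in Theorem \ref{thmMain} are given in \cite[Section 6]{GRY}, and both leave an alternating sum. In this section we show that saturation allows all cancellation to be removed, as happened in Example \ref{exD8}.

By \cite[Lemma I.2.6(c)]{AKO}, for each $Q\leq S$ there is a morphism $\ph_Q\in\cF(N_SQ,S)$ with $\ph_Q(Q)=Q^*$. Fix one, and put $T_Q:=\ph_Q(N_SQ)$. These morphisms are used to compare fixed points of $Q$ and $Q^*$ in \cite[Lemma 4.7]{Reeh} and \cite[proof of Theorem 4.5]{GR}. Identity \eqref{eqPositive} below is an exact form of that comparison.

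\begin{definition}
Let $\fT_\cF(Q,P)$ be the set of sequences of subgroups $(R_0,\dots,R_k)$, with $k\geq0$, such that $R_0=Q$, $R_k\sim_\cF P$, and
\[
R_{i+1}>R_i^*,\qquad R_{i+1}\cap T_{R_i}=R_i^*\qquad\text{for }0\leq i<k.
\]
\end{definition}

Such a sequence can be regarded as the broken chain $\bigl((R_0),(R_0^*<R_1),\dots,(R_{k-1}^*<R_k)\bigr)$, which has even length $2k$. The next result therefore says that all the other terms in Theorem \ref{thmMain} add up to zero.

\begin{theorem}\label{thmPositive}
For all $Q,P\leq S$,
\[
c_Q(\alpha_P)=\frac{\abs{W_SP^*}}{\abs{W_SQ}}\cdot\abs{\fT_\cF(Q,P)}.
\]
\end{theorem}

\begin{proof}
Keep the notation $n$, $w$, $\delta$ of Section \ref{secBroken}. By stability there is a bijection $f$ of $\alpha_P$ with $f(gx)=\ph_Q(g)f(x)$ for all $g\in N_SQ$. It satisfies $S_{f(x)}\cap T_Q=\ph_Q(S_x\cap N_SQ)$. A proper subgroup of a $p$-group is properly contained in its normalizer, so
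\[
S_x=Q\iff S_x\cap N_SQ=Q\iff S_{f(x)}\cap T_Q=Q^*.
\]
Sorting the points $f(x)$ by their stabilizers, we get
\begin{equation}\label{eqPositive}
n(Q)=\sum_{R\cap T_Q=Q^*}n(R)=w\,\delta(Q)+\sum_{\substack{R>Q^*\\ R\cap T_Q=Q^*}}n(R).
\end{equation}
Erasing $R_0$ from a sequence with $k>0$ shows that $w\cdot\abs{\fT_\cF(Q,P)}$ obeys the same recursion. Downward induction on $\abs Q$ and \eqref{eqCount} finish the proof.
\end{proof}

\section{An application to the minimal characteristic biset}\label{secBisets}

A subgroup $M\trianglelefteq S$ is \emph{normal in $\cF$} if every $\ph\in\cF(Q,S)$ extends to a morphism in $\cF(QM,S)$ mapping $M$ onto itself. The largest such subgroup is denoted $O_p(\cF)$.

\begin{prop}\label{propNormal}
If $M$ is normal in $\cF$, then every point stabilizer $Q$ of $\alpha_P$ satisfies $\abs{Q\cap M}=\abs{P\cap M}$.
\end{prop}

\begin{proof}
By normality, $\cF$-conjugate subgroups meet $M$ in subgroups of the same order. By Theorem \ref{thmPositive} the set $\fT_\cF(Q,P)$ is nonempty. It is therefore enough to show, for subgroups $A$ and $R$, that $R\cap T_A=A^*$ implies $R\cap M=A^*\cap M$.

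An extension of $\ph_A$ to $N_S(A)M$ that preserves $M$ maps $N_M(A)$ onto $N_M(A^*)$, so $N_M(A^*)\leq T_A$. The normalizer of $A^*$ in the $p$-group $A^*(R\cap M)$ is $A^*N_{R\cap M}(A^*)$, and it therefore lies in $R\cap T_A=A^*$. Hence $A^*(R\cap M)=A^*$, as required.
\end{proof}

For $\ph\in\cF(Q,S)$ write $\Delta(Q,\ph):=\{(\ph(u),u)\mid u\in Q\}$. By \cite[Theorem 5.3 and Corollary 5.4]{GR}, the minimal characteristic biset $\Lambda_\cF$ is the basis element $\alpha_{\Delta(S,\mathrm{id})}$ for the saturated fusion system $\cF\times\cF$ on $S\times S$, and its point stabilizers all have the form $\Delta(Q,\ph)$. We recover a result of Gelvin and Reeh \cite{GR}, which is proved in \cite[Proposition 7.3]{GRY} by cancelling broken chains in pairs.

\begin{cor}
If $\Delta(Q,\ph)$ is a point stabilizer of $\Lambda_\cF$, then $Q\geq O_p(\cF)$.
\end{cor}

\begin{proof}
The morphisms of $\cF\times\cF$ are restrictions of products of two morphisms of $\cF$, so $M:=O_p(\cF)\times O_p(\cF)$ is normal in $\cF\times\cF$. Proposition \ref{propNormal} gives
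\[
\abs{Q\cap O_p(\cF)}\geq\abs{\Delta(Q,\ph)\cap M}=\abs{\Delta(S,\mathrm{id})\cap M}=\abs{O_p(\cF)}.\qedhere
\]
\end{proof}

\end{document}
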